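\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bfz}{{\mathbb Z}}
\newcommand{\bfc}{{\mathbb C}}
\newcommand{\bfr}{{\mathbb R}}
\newcommand{\cp}{{\mathbb{CP}}^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}

\title{Stein fillings of the 3-torus $T^3$\\ and symplectic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Stipsicz's theorem that every Stein filling $S$
of $T^3$ has $b_1(S)=2$ and $Q_S=\langle 0\rangle$. We glue $S$ into a
cyclic cover of the complement of the Clifford torus in $\cp$ and compute
the volume of the resulting closed manifold in two ways, by Stokes'
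theorem and by McDuff's theorem on symplectic spheres. The comparison
shows that the cover is trivial and that the closed manifold is $\cp$.
Alexander duality then gives the homology of $S$. No gauge theory is used,
and the proof applies to all exact fillings.
\end{abstract}

\section{Introduction}
\label{intro}

A {\em Stein domain\/} is a regular sublevel set $S=\{\varphi\leq c\}$ of a
proper, strictly plurisubharmonic function $\varphi\geq 0$ on a complex
surface. The complex tangencies of $\partial S$ form a contact structure,
and $S$ is called a {\em Stein filling\/} of this contact 3-manifold. We
will only use one feature of such a domain: with $J$ the complex
structure, the form $\lambda=-d\varphi\circ J$ makes $S$ an exact filling
in the following sense.

\begin{definition}
An {\em exact filling\/} is a compact, connected 4-manifold $S$ with a
1-form $\lambda$ such that $d\lambda$ is symplectic and the vector field
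$v$ given by $\iota_v d\lambda=\lambda$ points transversely outward along
$\partial S$. We orient $S$ by $(d\lambda)^2$. The restriction of
$\lambda$ to $\partial S$ is a contact form, and $\lambda\wedge d\lambda$
gives the boundary orientation.
\end{definition}

The purpose of this note is to reprove the main result of \cite{S1}. Here
$Q_S$ is the intersection form of $S$, and the contact structure on $T^3$
is arbitrary.

\begin{theorem}[Stipsicz]\label{main}
Every Stein filling $S$ of $T^3$ satisfies $b_1(S)=2$ and
$Q_S=\langle 0\rangle$, and hence $\chi(S)=\sigma(S)=0$. Such a filling
exists: $D^2\times T^2$ is a Stein domain.
\end{theorem}

The argument gives somewhat more.

\begin{theorem}\label{exact}
If $S$ is an exact filling with $\partial S$ diffeomorphic to $T^3$, then
$S$ embeds smoothly in $\bfr^4$ and $H_*(S;\bfz)\cong H_*(T^2;\bfz)$.
\end{theorem}

The proof in \cite{S1} passes from $T^3$ to $-\Sigma(2,3,11)$ by handle
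attachments and rests on several theorems of gauge theory; see also
\cite{S2}. Wendl \cite{W} later showed, by means of foliations by
punctured holomorphic curves, that every exact filling of $T^3$ is
symplectomorphic to a star shaped domain in $T^*T^2$. This is stronger
than Theorem~\ref{exact}, so only our proof is new. Both authors start
from the classification of tight contact structures on $T^3$ and from
Eliashberg's theorem \cite{E2} that only one of these is strongly
fillable.

We also use the classification. Our only other nonelementary tool is
McDuff's description \cite{Mc} of closed symplectic 4-manifolds containing
a sphere of square $1$. The proof comes down to the identity
\[
na^2=a^2-\sum_{i=1}^k e_i^2 ,
\]
whose two sides compute the volume of the same closed manifold. Here
$n\geq 1$ is the twisting of the contact structure, $a$ is the area of a
line, and the $e_i>0$ are the areas of the exceptional spheres. The
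identity forces both $n=1$ and $k=0$. The first conclusion is the case of
Eliashberg's theorem that we need, and the second determines the homology
of the filling.

\begin{remark}
Several ingredients come from earlier work. Gluing a filling into a
cyclic cover of the complement of a Lagrangian torus is Eliashberg's idea
\cite{E2}. Replacing a domain in $\bfr^{2m}$ by another filling of its
boundary, and then applying Alexander duality, is the method of Oancea and
Viterbo \cite{OV}; see also \cite{GKZ} and, for domains in
${\mathbb{CP}}^m$ with $m\geq 3$, \cite{Z}. In \cite{OV, GKZ} topological
hypotheses are imposed to make the new manifold symplectically aspherical,
and the hypotheses of \cite[Section~2]{GKZ} are shown there to fail for
$T^3$. Capping off a filling in order to apply McDuff's theorem goes back
to \cite{Mc}. For torus bundles this was done in \cite{GL, LMM}, with
concave neighbourhoods of cycles of spheres as caps; one then has to
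follow these spheres through the blow-downs. Exactness of the filling is
used to control the class of the symplectic form in \cite{LMY}, and the
loss of volume under blow-up is familiar from packing problems \cite{MP}.
What we add is the volume comparison above. It replaces the asphericity
hypothesis, the analysis of configurations of spheres and the separate
proof that $n=1$.
\end{remark}

Section~\ref{back} states the results we quote. Section~\ref{covers}
describes the covers, and Section~\ref{fillings} contains the proofs of
Theorems~\ref{exact} and~\ref{main}.

\section{Symplectic background}
\label{back}

On $T^3=(\bfr/2\pi\bfz)^3$, with coordinates $(x,y,t)$, consider the
contact forms
\[
\alpha_n=\cos(nt)\,dx+\sin(nt)\,dy,\qquad n\geq 1 .
\]
When working with $\alpha_n$ we orient $T^3$ by $\alpha_n\wedge d\alpha_n$.

\begin{theorem}[\cite{Gr, E1}; \cite{Gi, Ka}]\label{class}
The contact structure on the boundary of an exact filling is tight. Every
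coorientable tight contact structure on $T^3$ is contactomorphic to
$\ker\alpha_n$ for some $n\geq 1$. \qed
\end{theorem}

The next result is the case of square $1$ in
\cite[Theorems~1.1 and~1.4]{Mc}.

\begin{theorem}[\cite{Mc}]\label{mcduff}
Let $(X,\omega)$ be a closed, connected symplectic 4-manifold, and let
$\Lambda\subset X$ be an embedded symplectic sphere with
$\Lambda\cdot\Lambda=1$. Then $X-\Lambda$ contains $k\geq 0$ disjoint
embedded symplectic spheres $E_1,\dots,E_k$ of square $-1$ whose blow-down
turns $(X,\Lambda)$ into a pair diffeomorphic to $\cp$ with a complex
line. \qed
\end{theorem}

\begin{corollary}\label{bound}
In this situation let $a=\int_\Lambda\omega$. Then
$\int_X\omega^2\leq a^2$, and if equality holds then $X-\Lambda$ is
diffeomorphic to $\bfr^4$.
\end{corollary}

\begin{proof}
The classes of $\Lambda,E_1,\dots,E_k$ form an orthogonal basis of
$H_2(X;\bfr)$, with squares $1,-1,\dots,-1$. Put $e_i=\int_{E_i}\omega>0$.
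Then $[\omega]$ is Poincar\'e dual to $a[\Lambda]-\sum e_i[E_i]$, so
$\int_X\omega^2=a^2-\sum e_i^2$. Equality means that $k=0$, and then
$X-\Lambda$ is diffeomorphic to the complement of a line in $\cp$.
\end{proof}

\section{Covers of the complement of the Clifford torus}
\label{covers}

We use the usual action-angle coordinates on $\cp$. For
$z=[z_0:z_1:z_2]$ put
\[
p_j=\frac{3|z_j|^2}{|z_0|^2+|z_1|^2+|z_2|^2}\quad (j=1,2),\qquad
x=\arg\frac{z_1}{z_0},\qquad y=\arg\frac{z_2}{z_0}.
\]
These functions identify $\{z_0z_1z_2\neq 0\}$ with
$\{p_1>0,\ p_2>0,\ p_1+p_2<3\}\times T^2$. On this set a suitable multiple
$\omega_0$ of the Fubini--Study form equals
$dp_1\wedge dx+dp_2\wedge dy$. Let $\ell$ be the line $\{z_0=0\}$ and let
$a=\int_\ell\omega_0$, so that $\int_{\cp}\omega_0^2=a^2$. Define
\[
\mu=(p_1-1)+i(p_2-1)\colon\cp\to\bfc .
\]
The zero set $L=\mu^{-1}(0)$ is the Clifford torus. Since
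$|\mu|\geq 1/\sqrt2$ on the three coordinate lines, $(\mu,x,y)$ identifies
$\{|\mu|<\frac12\}$ with the product of an open disk and $T^2$. There
\begin{equation}\label{local}
\omega_0=d({\rm Re}\,\mu\,dx+{\rm Im}\,\mu\,dy).
\end{equation}

For $n\geq 1$ let
\[
P_n=\{(z,w)\in\cp\times\bfc^* \mid w^n=\mu(z)\}.
\]
The projection $\pi(z,w)=z$ is an $n$-fold covering of $\cp-L$, and we
give $P_n$ the symplectic form $\omega_n=\pi^*\omega_0$. Put
$r=|\mu\circ\pi|$ and $t=\arg w$.

\begin{lemma}\label{model}
{\rm (a)} The coordinates $(r,x,y,t)$ identify $\{r<\frac12\}\subset P_n$
with $(0,\frac12)\times T^3$, and $\omega_n=d(r\alpha_n)$ on this set.

\noindent
{\rm (b)} $P_n$ is connected, the sets $\{r\geq\varepsilon\}$ are compact
for $\varepsilon>0$, and $\int_{P_n}\omega_n^2=na^2$.

\noindent
{\rm (c)} The set $\{r>\frac12\}\subset P_n$ contains an embedded
symplectic sphere $\Lambda$ of square $1$ and area $a$, with
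$\pi(\Lambda)=\ell$.
\end{lemma}

\begin{proof}
We have $w=r^{1/n}e^{it}$ and $\mu\circ\pi=re^{int}$, so (a) follows from
\eqref{local}. The base $\cp-L$ is connected, and by (a) its open subset
$\{0<|\mu|<\frac12\}$ has connected preimage. Hence $P_n$ is connected.
The rest of (b) holds because $\pi$ is an $n$-fold covering and $L$ has
measure zero. For (c), a tubular neighbourhood of $\ell$ in
$\{|\mu|>\frac12\}$ is simply connected, so it lifts symplectomorphically
to $P_n$. Let $\Lambda$ be the image of $\ell$ under such a lift.
\end{proof}

\section{Stein fillings of $T^3$}
\label{fillings}

\begin{proof}[Proof of Theorem~\ref{exact}]
By Theorem~\ref{class} we can identify $\partial S$ with $T^3$ so that
$\lambda|_{\partial S}=f\alpha_n$ for some $n\geq1$ and some nowhere zero
function $f$. The map $(x,y,t)\mapsto(-x,-y,t)$ changes the sign of
$\alpha_n$, so we may assume that $f>0$. After multiplying $\lambda$ by a
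small positive constant we also have $f<\frac12$.

We first close up $S$. In the coordinates of Lemma~\ref{model}(a) let
\[
U=\{(r,q)\in(0,\textstyle\frac12)\times T^3\mid r<f(q)\}\subset P_n .
\]
Then $P_n-U$ is a compact manifold whose boundary is the graph of $f$. The
flow $\phi_s$ of $v$ satisfies $\phi_s^*\lambda=e^s\lambda$, and
$\lambda(v)=0$. Therefore, for small $\varepsilon>0$, the map
\[
(r,q)\longmapsto\phi_{\log(r/f(q))}(q),\qquad
e^{-\varepsilon}f(q)<r\leq f(q),
\]
parametrizes a collar of $\partial S$ and pulls $\lambda$ back to
$r\alpha_n$. Using this collar, $d\lambda$ and $\omega_n$ fit together to
a symplectic form $\omega$ on the closed manifold
\[
X=S\cup_{T^3}(P_n-U).
\]
Since $P_n$ is connected, each component of $P_n-U$ meets $\partial S$, so
$X$ is connected. It contains the sphere $\Lambda$ of
Lemma~\ref{model}(c), which is disjoint from $S$.

Next we compute the volume of $X$. Stokes' theorem and integration in $r$
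give
\begin{equation}\label{stokes}
\int_S(d\lambda)^2=\int_{T^3}f^2\,\alpha_n\wedge d\alpha_n
=\int_U 2r\,dr\wedge\alpha_n\wedge d\alpha_n=\int_U\omega_n^2 .
\end{equation}
So replacing $U$ by $S$ has not changed the volume, and
$\int_X\omega^2=na^2$ by Lemma~\ref{model}(b). On the other hand,
Corollary~\ref{bound} gives $\int_X\omega^2\leq a^2$. Hence $n=1$ and
equality holds. The corollary now shows that $X-\Lambda\cong\bfr^4$, and
in particular $S$ embeds in $\bfr^4$.

It remains to find the homology. As $n=1$, we have $P_1=\cp-L$ and
$\Lambda=\ell$. The closure $N$ of $U$ in $\cp$ is a compact neighbourhood
of $L$ homeomorphic to $D^2\times T^2$. By construction
\[
(X-\Lambda)-S=(\cp-\ell)-N .
\]
Call this space $Y$. It is the complement of $S$ in one copy of $\bfr^4$
and the complement of $N$ in another. Alexander duality, applied in each
copy, yields
\[
H^j(S;\bfz)\cong\widetilde H_{3-j}(Y;\bfz)\cong H^j(N;\bfz)\cong
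H^j(T^2;\bfz)
\]
for all $j$. By the universal coefficient theorem,
$H_*(S;\bfz)\cong H_*(T^2;\bfz)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A Stein filling $S$ of $T^3$ is an exact filling. By Theorem~\ref{exact}
it has $b_1(S)=2$, $H_2(S;\bfz)\cong\bfz$ and $\chi(S)=0$. Closed oriented
surfaces in $\bfr^4$ have intersection number zero, so
$Q_S=\langle0\rangle$ and $\sigma(S)=0$.

For existence, consider $\varphi=(\log|z_1|)^2+(\log|z_2|)^2$ on
$\bfc^*\times\bfc^*$. This function is proper and strictly
plurisubharmonic, and $0$ is its only critical value. Thus
$\{\varphi\leq1\}\cong D^2\times T^2$ is a Stein domain with boundary
$T^3$. (A small perturbation near $\varphi^{-1}(0)$ makes $\varphi$ a
Morse function without changing the domain.)
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Two further conclusions of \cite{S1} follow at once. A Stein filling
$S$ of $T^3$ is spin, since it embeds in $\bfr^4$. It also has a handle
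decomposition with handles of index at most $2$, so $\pi_1(S)$ is a
quotient of $\pi_1(T^3)$. Hence $\pi_1(S)$ is abelian and
$\pi_1(S)\cong H_1(S;\bfz)\cong\bfz\oplus\bfz$.
\item The gluing needs $\lambda$ only near $\partial S$. That $\lambda$ is
a global primitive is used in the first equality of \eqref{stokes}. This
step fails for the symplectic blow-ups of $D^2\times T^2$, as it must,
since they have $b_2>1$.
\end{enumerate}
\end{remarks}

\end{document}
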